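\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfnt}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thrm}[dfnt]{Theorem}
\newtheorem{prps}[dfnt]{Proposition}
\newtheorem{lmm}[dfnt]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[dfnt]{Remark}
\newtheorem{exm}[dfnt]{Example}

\title{Nested Catalan tables from the eigenvectors\\
of two triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar $N$-point functions of the quartic matrix model obey a
quadratic recurrence, which de Jong, Hock and Wulkenhaar solved by a sum
over nested Catalan tables. This paper gives a short proof of their
theorem. The recurrence says that one triangular matrix intertwines two
others. Diagonalising these two yields a recurrence without
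cancellations, which describes the removal of one edge from a table.
\end{abstract}

\section{Introduction}

Fix a positive diagonal matrix
$E=\mathrm{diag}(E_0,\ldots,E_{\mathcal N-1})$ and a coupling constant
$\lambda$. In the quartic matrix model, a self-adjoint matrix $\Phi$ of
size $\mathcal N$ has the weight
\[
\exp\Big(-\mathcal N\,\mathrm{Tr}\Big(E\Phi^2+\frac{\lambda}{4}\Phi^4\Big)\Big)\;.
\]
For even $N$ and distinct indices, the leading coefficient in the
$1/\mathcal N$-expansion of the cumulant of
$\Phi_{b_0b_1},\Phi_{b_1b_2},\ldots,\Phi_{b_{N-1}b_0}$ is the planar
$N$-point function $G^{(0)}_{b_0\ldots b_{N-1}}$. We drop the
superscript. Grosse and Wulkenhaar \cite{GW} showed that, for $N\geq4$,
\begin{equation}
G_{b_0\ldots b_{N-1}}=-\lambda\sum_{l=1}^{\frac{N-2}{2}}
\frac{G_{b_0\ldots b_{2l-1}}\,G_{b_{2l}\ldots b_{N-1}}
-G_{b_1\ldots b_{2l}}\,G_{b_0b_{2l+1}\ldots b_{N-1}}}
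{(E_{b_0}-E_{b_{2l}})(E_{b_1}-E_{b_{N-1}})}\;.
\label{e:rr}
\end{equation}
All these functions are therefore determined by the $2$-point function,
which was computed in \cite{PW,GHW}. Here the $E_{b_i}$ and the
$G_{b_ib_j}$ with $i<j$ are independent variables, and $\lambda=-1$ as
in \cite{JHW}. A factor $(-\lambda)^{N/2-1}$ restores the general case.

Non-crossing pairings of the indices already appear in the expansion of
\eqref{e:rr} given in \cite{GW}. Earlier, Eynard and Orantin \cite{EO}
had written the planar mixed correlation functions of the $2$-matrix
model as sums over such pairings, with recursively defined coefficients.
The explicit solution of \eqref{e:rr} is due to de Jong, Hock and
Wulkenhaar \cite[Thm.~5.5]{JHW}, see also \cite[Sec.~4.4]{Hock}: there is
one monomial for every \emph{nested Catalan table}. Their proof
constructs and inverts two compositions of Catalan tuples and two
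compositions of tables. It then compares tables with terms of
\eqref{e:rr} in three cases. In the third case one term is split by a
partial fraction identity, and one of the pieces cancels against another
term.

\medskip

This raises a question: \emph{Can the solution be computed directly,
without any cancellation to keep track of?} It can, because
\eqref{e:rr} is \emph{linear} in the functions that carry the index
$b_0$. Arranged in a triangular matrix $X$, these functions satisfy
\[
(\Lambda+L)X=X(\Lambda+R)\;,
\]
where $\Lambda$ is diagonal and $L,R$ are strictly triangular. Hence $X$
becomes diagonal in the eigenbases of $\Lambda+L$ and $\Lambda+R$, and
the eigenvectors supply exactly the denominators prescribed by the
tables. The four compositions, the case distinction and the partial
fractions are not needed.

The definitions of tuples, trees, tables and monomials are taken from
\cite{JHW}, but no result of that paper is used. The two vertices at
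which we cut a table are the ones on which the compositions of \cite{JHW}
act. The linear algebra is classical: Parlett \cite{Parlett} turned a
commutation relation of triangular matrices into a recurrence for their
entries, and we take the same step backwards. Commutation relations for
different matrices, indexed by permutations, encode the loop equations in
\cite[Sec.~5]{EO}.

Sec.~\ref{sec:mat} contains the diagonalisation. In Secs.~\ref{sec:CT}
and \ref{sec:Ctab} we recall Catalan tuples and nested Catalan tables
and decompose each at its root. The solution of \eqref{e:rr} follows in
Sec.~\ref{sec:main} as Theorem~\ref{thrm:main}. Examples are collected in
Appendix~\ref{app:ex}.

\section{Triangular matrices}\label{sec:mat}

By a \emph{word} we mean a non-empty subsequence of
$b_0b_1b_2\ldots$ with an even number of letters. The first and the last
letter of a word $u$ are written $u^-$ and $u^+$. Equation \eqref{e:rr}
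defines $G_u$ for every word $u$.

\begin{dfnt}[splitting]
A \emph{splitting} of a word $w$ is a factorisation
\[
w=a\,u_1\cdots u_r\;c\;v_1\cdots v_s\;,\qquad r,s\geq0\;,
\]
in which $a$ and $c$ are single letters and the $u_i$ and $v_j$ are words.
\end{dfnt}

\begin{prps}\label{prps:split}
For every word $w$,
\begin{equation}
G_w=\sum_{\text{splittings of }w}G_{ac}\,
\prod_{i=1}^r\frac{G_{u_i}}{(E_c-E_{u_i^-})(E_a-E_{u_i^+})}\,
\prod_{j=1}^s\frac{G_{v_j}}{(E_a-E_{v_j^-})(E_c-E_{v_j^+})}\;.
\label{e:split}
\end{equation}
\end{prps}

\begin{proof}
We may take $w=b_0\ldots b_{N-1}$. All matrices below are upper
triangular, and their rows and columns are indexed by the odd numbers
$1,3,\ldots,N-1$. Let
$\Lambda=\mathrm{diag}(E_{b_1},E_{b_3},\ldots,E_{b_{N-1}})$ and
\[
X_{ij}=G_{b_0b_i\ldots b_j}\quad(i\leq j)\;,\qquad
L_{ij}=\frac{G_{b_i\ldots b_{j-1}}}{E_{b_0}-E_{b_{j-1}}}\;,\quad
R_{ij}=\frac{G_{b_{i+1}\ldots b_j}}{E_{b_0}-E_{b_{i+1}}}\quad(i<j)\;,
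\]
with all other entries zero. For $i<j$, the recurrence \eqref{e:rr} for
the word $b_0b_i\ldots b_j$ reads
\[
(E_{b_i}-E_{b_j})X_{ij}=\sum_{\substack{i<p<j\\ p\text{ even}}}
\big(X_{i,p-1}R_{p-1,j}-L_{i,p+1}X_{p+1,j}\big)=(XR-LX)_{ij}\;.
\]
In other words,
\begin{equation}
(\Lambda+L)X=X(\Lambda+R)\;.\label{e:inter}
\end{equation}

There are upper triangular matrices $A,B$ with unit diagonal such that
$(\Lambda+L)A=A\Lambda$ and $B(\Lambda+R)=\Lambda B$. Indeed, these
equations say that
\begin{equation}
A_{ih}=\sum_{i<m\leq h}\frac{L_{im}}{E_{b_h}-E_{b_i}}\,A_{mh}\quad(i<h)\;,
\qquad
B_{hj}=\sum_{h\leq m<j}B_{hm}\,\frac{R_{mj}}{E_{b_h}-E_{b_j}}\quad(h<j)\;,
\label{e:eigen}
\end{equation}
which defines the entries one after another. By \eqref{e:inter}, the
matrix $A^{-1}XB^{-1}$ commutes with $\Lambda$. As the $E_{b_h}$ are
distinct, it is diagonal. By triangularity its diagonal entries are
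$X_{hh}=G_{b_0b_h}$. Therefore
\begin{equation}
G_w=X_{1,N-1}=\sum_{h\text{ odd}}A_{1h}\,G_{b_0b_h}\,B_{h,N-1}\;.
\label{e:AGB}
\end{equation}

Put $a=b_0$ and $c=b_h$, and iterate \eqref{e:eigen}. Then $A_{1h}$
becomes a sum over all ways to cut $b_1\ldots b_{h-1}$ into words
$u=b_i\ldots b_{m-1}$, each with the factor $L_{im}/(E_c-E_{b_i})$.
Likewise $B_{h,N-1}$ becomes a sum over all ways to cut
$b_{h+1}\ldots b_{N-1}$ into words $v=b_{m+1}\ldots b_j$, each with the
factor $R_{mj}/(E_c-E_{b_j})$. These are the factors in \eqref{e:split},
so \eqref{e:AGB} is the assertion.
\end{proof}

\section{Catalan tuples}\label{sec:CT}

It remains to recognise \eqref{e:split} in the definitions of \cite{JHW}.

\begin{dfnt}[Catalan tuple]
Non-negative integers $e_0,\ldots,e_k$ form a \emph{Catalan tuple}
$\tilde e=(e_0,\ldots,e_k)$ of length $|\tilde e|=k\geq 0$ if the
\emph{heights} $H_l=\sum_{j=0}^l(e_j-1)$ satisfy $H_l\geq0$ for $l<k$
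and $H_k=-1$.
\end{dfnt}

\begin{dfnt}[direct tree, opposite tree]\label{dfnt:trees}
Place nodes $0,\ldots,k$ in a row. A node is \emph{open} while it has an
unused half-edge. To \emph{link} the node $l$ is to extend an unused
half-edge of the last open node $m<l$ to a \emph{thread} $m\to l$. If
there is no such node, the link \emph{fails} and nothing is drawn. The
two trees of a Catalan tuple $(e_0,\ldots,e_k)$ are built by the
following steps, for $l=0,\ldots,k$ in turn.
\begin{itemize}
\item \emph{Direct tree:} link $l$ once, then give it $e_l$ half-edges.
\item \emph{Opposite tree:} if $e_l>0$, give $l$ that many half-edges.
If $e_l=0$, link $l$ repeatedly, until the node just reached remains open
or a link fails.
\end{itemize}
\end{dfnt}

The first half of the next lemma is the standard decomposition of
{\L}ukasiewicz words, see \cite[Sec.~5.3]{Stanley}.

\begin{lmm}\label{lmm:blocks}
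The Catalan tuples are exactly the concatenations
$(r,\tilde f_1,\ldots,\tilde f_r)$ of an integer $r\geq0$ with $r$
Catalan tuples, and these \emph{blocks} $\tilde f_i$ are unique. The
direct (resp.\ opposite) tree consists of the direct (resp.\ opposite)
trees of the blocks and of one thread from node $0$ to the first
(resp.\ last) node of each block.
\end{lmm}

\begin{proof}
The height starts at $r-1$ and falls by at most $1$ in each step. The
pieces $\tilde f_i$ are all Catalan tuples precisely when each
$\tilde f_i$ ends where the height first equals $r-1-i$. This gives the
first statement.

We prove the second by induction on the length, together with the
following claim: each construction leaves no node open and has exactly
one failed link, at the first node for the direct tree and at the last
node for the opposite tree. For the tuple $(0)$ this is clear. For
$r\geq1$, node $0$ receives $r$ half-edges, in the direct tree after a
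failed link. A link always chooses the last open node. So each block in
turn is processed as if it stood alone, except that its failed link now
reaches node $0$. This uses up the $r$ half-edges. In the opposite tree,
the last node of $\tilde f_i$ stops there if $i<r$, since node $0$ remains
open. If $i=r$ it attempts one more link, which fails.
\end{proof}

\section{Nested Catalan tables}\label{sec:Ctab}

\begin{dfnt}[nested Catalan table, pocket tree]
For $n\geq1$, the set $\mathcal T_n$ of \emph{nested Catalan tables of
length $n$} consists of the sequences
$T=\langle\tilde e^{(0)},\ldots,\tilde e^{(n)}\rangle$ of Catalan tuples
for which $(1+|\tilde e^{(0)}|,|\tilde e^{(1)}|,\ldots,|\tilde e^{(n)}|)$
is again a Catalan tuple. The direct tree of the latter is the
\emph{pocket tree} of $T$. Its vertices are called $P_0,\ldots,P_n$.
\end{dfnt}

We draw the pocket tree with the root $P_0$ on top and with the children
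of each vertex in increasing order from left to right. By
Lemma~\ref{lmm:blocks} and induction, every rooted plane tree is the
direct tree of exactly one Catalan tuple. That tuple lists the numbers of
children of the vertices, in the order in which a counterclockwise walk
around the tree first meets them. In particular, $P_m$ has
$|\tilde e^{(m)}|+1$ incident edges, also for $m=0$. We order these
edges by taking the edge to the parent first, if there is one, and then
the edges to the children from left to right. Thus \emph{a table of
length $n$ is a rooted plane tree with $n$ edges in which every vertex
carries a Catalan tuple with one entry for each incident edge.}

\begin{dfnt}[cutting]\label{dfnt:cut}
Write the first two tuples of a table $T$ in blocks,
\[
\tilde e^{(1)}=(r,\tilde f_1,\ldots,\tilde f_r)\;,\qquad
\tilde e^{(0)}=(s,\tilde g_1,\ldots,\tilde g_s)\;.
\]
The entries $r$ and $s$ both belong to the edge $P_0P_1$. Delete this
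edge. Replace $P_1$ by $r$ roots, of which the $i$-th carries
$\tilde f_i$ and keeps the edges belonging to $\tilde f_i$, with
everything below them. This gives tables $U_1,\ldots,U_r$. In the same
way, $P_0$ and the blocks $\tilde g_j$ give tables $V_1,\ldots,V_s$.
\end{dfnt}

\begin{lmm}\label{lmm:cut}
The map $T\mapsto(U_1,\ldots,U_r;V_1,\ldots,V_s)$ is a bijection from
$\mathcal T_n$ to the pairs of possibly empty sequences of tables whose
lengths add up to $n-1$.
\end{lmm}

\begin{proof}
Take two new vertices $P_0,P_1$. Merge the roots of the $U_i$, in order,
into $P_1$ and those of the $V_j$ into $P_0$, and make $P_1$ the leftmost
child of $P_0$. Concatenate the tuples of the merged roots, preceded by
$r$ and by $s$ respectively. By Lemma~\ref{lmm:blocks} this yields a
table, and the two constructions are inverse to each other.
\end{proof}

\begin{rmk}
For $D(x)=\sum_{n\geq1}|\mathcal T_n|x^n$ the lemma states that
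$D=x/(1-D)^2$. Lagrange inversion recovers the count
$|\mathcal T_{k+1}|=\frac{1}{k+1}\binom{3k+1}{k}$ of
\cite[Prop.~4.4]{JHW}.
\end{rmk}

\section{The expansion of $G_{b_0\ldots b_{N-1}}$ into nested Catalan
tables}\label{sec:main}

\begin{dfnt}[monomial of a table, {\cite[Def.~5.1]{JHW}}]\label{dfnt:mon}
Let $T\in\mathcal T_n$ and $w=b_0\ldots b_{2n-1}$. The monomial $[T]_w$
is the product of the following factors.
\begin{enumerate}
\item Walk counterclockwise around the pocket tree, starting at the root,
and label the $2n$ edge sides by the successive letters of $w$. An edge
with sides $b_i,b_j$, where $i<j$, contributes $G_{b_ib_j}$.
\item At each vertex $P_m$, list the even labels $b_{2i}$ of the incident
edges in one row and the odd labels $b_{2i+1}$ in another, both in the
order of the edges. If $P_m$ has even distance from the root, draw the
direct tree of $\tilde e^{(m)}$ on the even row and its opposite tree on
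the odd row. For odd distance, exchange the two trees. A thread
$b_i\to b_j$ contributes $1/(E_{b_i}-E_{b_j})$.
\end{enumerate}
For any other word with $2n$ letters, substitute its letters in order.
\end{dfnt}

Every step of the walk changes the distance from the root by one, so the
step labelled $b_i$ starts at a distance congruent to $i$ modulo $2$. The
second rule therefore has a form that does not mention parity:
\begin{itemize}
\item[$(*)$] \emph{At every vertex, the direct tree is drawn on the
labels by which the walk leaves the vertex, and the opposite tree on the
labels by which it arrives.}
\end{itemize}

\begin{thrm}[de Jong, Hock, Wulkenhaar]\label{thrm:main}
For every even $N\geq2$, the solution of \eqref{e:rr} with $\lambda=-1$ is
\[
G_{b_0\ldots b_{N-1}}=\sum_{T\in\mathcal T_{N/2}}[T]_{b_0\ldots b_{N-1}}\;.
\]
\end{thrm}

\begin{proof}
Let $w=b_0\ldots b_{N-1}$ and cut $T\in\mathcal T_{N/2}$ as in
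Definition~\ref{dfnt:cut}. The walk around $T$ descends from $P_0$ to
$P_1$, goes around $U_1,\ldots,U_r$, returns to $P_0$ and goes around
$V_1,\ldots,V_s$. The labels of these stages form a splitting
$w=a\,u_1\cdots u_r\,c\,v_1\cdots v_s$. By Lemma~\ref{lmm:cut}, choosing
$T$ amounts to choosing a splitting of $w$ and, independently for each of
the words $u_i$ and $v_j$, a table of half its length.

At $P_1$, node $0$ is the edge $P_0P_1$, along which the walk leaves by
$c$ and arrives by $a$. Along the first edge of the block $\tilde f_i$ it
leaves by $u_i^-$, and along the last edge of this block it arrives by
$u_i^+$. By $(*)$ and Lemma~\ref{lmm:blocks}, the threads at $P_1$ are
those at the roots of the $U_i$, together with $c\to u_i^-$ and
$a\to u_i^+$ for every $i$. At $P_0$ the letters $a$ and $c$ exchange
their r\^oles, so the threads are those at the roots of the $V_j$,
together with $a\to v_j^-$ and $c\to v_j^+$ for every $j$. The deleted
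edge contributes $G_{ac}$. All other edges and, by $(*)$, all other
vertices contribute the same factors before and after cutting. Hence
\begin{equation}
[T]_w=G_{ac}\,
\prod_{i=1}^r\frac{[U_i]_{u_i}}{(E_c-E_{u_i^-})(E_a-E_{u_i^+})}\,
\prod_{j=1}^s\frac{[V_j]_{v_j}}{(E_a-E_{v_j^-})(E_c-E_{v_j^+})}\;.
\label{e:factor}
\end{equation}

Now sum over $T$ and use induction on $N$. For $N=2$ both products are
empty and the sum is $G_{b_0b_1}$. In general the words $u_i,v_j$ are
shorter than $w$, so the sums over $U_i$ and $V_j$ give $G_{u_i}$ and
$G_{v_j}$. The remaining sum over splittings equals $G_w$ by
Proposition~\ref{prps:split}.
\end{proof}

\begin{rmk}
The monomials $[T]_w$ are linearly independent over $\mathbb Q$, so
tables and terms correspond one-to-one and nothing further cancels. To
see this, note that the numerator of $[T]_w$ determines the pocket tree,
which we may thus fix. Number its edges $1,\ldots,n$ as the walk first
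meets them, and set $E_b=t_m$ for both labels $b$ of edge $m$. Each
thread runs from an earlier edge to a later one, and in either tree of a
tuple $e_l$ threads start at node $l$. So the lexicographically leading
monomial of the denominator is $\prod_m t_m^{2q_m}$, where $q_m$ is the
sum of the two entries belonging to edge $m$. The entries of a Catalan
tuple add up to its length, so the $q_m$ determine all tuples, from the
leaves up to the root. Finally, reciprocals of polynomials with distinct
leading monomials are linearly independent, as one sees by clearing
denominators.
\end{rmk}

\appendix
\section{Examples}\label{app:ex}

We write $i$ for the letter $b_i$ and put $E_{i,j}=E_{b_i}-E_{b_j}$.
Brackets mark the words of a splitting.

\begin{exm}
For $N=4$ the splittings $0\,1\,[23]$ and $0\,[12]\,3$ give
\[
G_{0123}=\frac{G_{01}G_{23}}{E_{0,2}E_{1,3}}
+\frac{G_{03}G_{12}}{E_{3,1}E_{0,2}}\;.
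\]
The two tables are $\langle(1,0),(0),(0)\rangle$ and
$\langle(0),(1,0),(0)\rangle$.
\end{exm}

\begin{exm}
For $N=6$, five splittings account for the seven tables:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\text{splitting}&\text{table}&\text{monomial}\\
\hline
0\,1\,[23][45]&\langle(2,0,0),(0),(0),(0)\rangle&
G_{01}G_{23}G_{45}/(E_{0,2}E_{1,3}E_{0,4}E_{1,5})\\
\hline
0\,1\,[2345]&\langle(1,1,0),(0),(0),(0)\rangle&
G_{01}G_{23}G_{45}/(E_{0,2}E_{1,5}E_{2,4}E_{3,5})\\
&\langle(1,0),(0),(1,0),(0)\rangle&
G_{01}G_{25}G_{34}/(E_{0,2}E_{1,5}E_{5,3}E_{2,4})\\
\hline
0\,[12]\,3\,[45]&\langle(1,0),(1,0),(0),(0)\rangle&
G_{03}G_{12}G_{45}/(E_{3,1}E_{0,2}E_{0,4}E_{3,5})\\
\hline
0\,[12][34]\,5&\langle(0),(2,0,0),(0),(0)\rangle&
G_{05}G_{12}G_{34}/(E_{5,1}E_{0,2}E_{5,3}E_{0,4})\\
\hline
0\,[1234]\,5&\langle(0),(1,1,0),(0),(0)\rangle&
G_{05}G_{12}G_{34}/(E_{5,1}E_{0,4}E_{1,3}E_{2,4})\\
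&\langle(0),(1,0),(1,0),(0)\rangle&
G_{05}G_{14}G_{23}/(E_{5,1}E_{0,4}E_{4,2}E_{1,3})\\
\hline
\end{array}
\]
Iterating \eqref{e:rr} produces eight terms, two of which have to be
combined into the fourth monomial. In \eqref{e:AGB} this monomial appears
at once, as $A_{13}G_{03}B_{35}$.
\end{exm}

\begin{exm}
The table $T=\langle(2,0,0),(1,1,0),(0),(0),(0),(1,0),(0)\rangle$ is cut
into
\[
U_1=\langle(1,0),(0),(0)\rangle\;,\qquad
V_1=\langle(0),(0)\rangle\;,\qquad
V_2=\langle(0),(1,0),(0)\rangle\;.
\]
Its splitting is $0\,[1,2,3,4]\,5\,[6,7]\,[8,9,10,11]$, and
\eqref{e:factor} gives
\[
[T]_{0\ldots11}=G_{0,5}\cdot
\frac{G_{1,2}G_{3,4}}{E_{5,1}E_{0,4}\,E_{1,3}E_{2,4}}\cdot
\frac{G_{6,7}}{E_{0,6}E_{5,7}}\cdot
\frac{G_{8,11}G_{9,10}}{E_{0,8}E_{5,11}\,E_{11,9}E_{8,10}}\;,
\]
in agreement with \cite[Ex.~5.4]{JHW}.
\end{exm}

\end{document}
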